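\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{basicestimate}{Basic estimate}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{question}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\sfp}{\mathsf p}
\newcommand{\wC}{\widehat C}
\newcommand{\Clt}{\CC[t]\langle\partial_t\rangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\reel}{\operatorname{Re}}

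\begin{document}

\title[Fourier-Laplace transform and harmonic projection]
{Fourier-Laplace transform of a variation of polarized complex Hodge structure
by harmonic projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sabbah's theorem that the Fourier-Laplace transform of
a variation of polarized complex Hodge structure on a punctured line is an
integrable polarized twistor structure. We show directly that harmonic
projection trivializes the Brieskorn lattice. The only estimate borrowed from
Hodge theory is the Ahlfors bound for the Higgs field.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une d\'emonstration courte du th\'eor\`eme de Sabbah sur la
transformation de Fourier-Laplace des variations de structure de Hodge
polaris\'ee, en trivialisant le r\'eseau de Brieskorn par projection harmonique.
\end{abstract}

\maketitle

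\section*{Introduction}

Let $P$ be a finite subset of the complex line with coordinate $t$, and let
$U=\CC\smallsetminus P$ carry a variation of polarized complex Hodge structure
of weight $0$. The variation extends to a triple $(M,F_\bullet M,k)$, made of a
regular holonomic $\Clt$-module, a good filtration and a Hermitian pairing. The
Fourier-Laplace transformation turns the filtration into a free $\CC[z]$-module
$G_0$, the Brieskorn lattice. It turns $k$ into a pairing $\wC$ on $G_0$, whose
values are functions on the circle $|z|=1$. C.~Sabbah proved in \cite{Sab08}
that $(G_0,\wC)$ is a polarized twistor structure of weight $0$: the lattice
has a holomorphic basis which is orthonormal for $\wC$. He deduced that the
$tt^*$ metric of \cite{Her03} is positive definite for tame functions.

His proof identifies $(G_0,\wC)$ with a fibre of the Fourier-Laplace transform
of a twistor $\cD$-module, and then appeals to the main theorem of
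\cite{Sab04}, whose proof is completed in \cite{Sab09}. That theorem rests on
the theory of twistor $\cD$-modules on curves \cite{Sab05}, in particular on
sharp norm estimates and on $L^2$ Poincar\'e and Dolbeault lemmas in the style
of S.~Zucker \cite{Zuc79}. We are interested in the following

\begin{question}
Can the orthonormal basis be obtained directly from the variation?
\end{question}

We obtain it in four steps.
\begin{enumerate}
\item
Twisting the Higgs field by $-dt$ defines a Hilbert space $\bH$ of harmonic
forms, and these forms decay exponentially (Proposition~\ref{prop:hodge}). A
section $m$ of the Rees module gives a closed form $\omega_m(z)$ by an explicit
formula. This form has a harmonic projection $\Pi_m(z)\in\bH$, holomorphic near
the disc $|z|\leq1$.
\item
An integration by parts shows that $\Pi$ carries $\wC$ to the scalar product of
$\bH$ (Proposition~\ref{prop:isometry}).
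\item
The $\Pi_m(z)$ span $\bH$ for each $|z|\leq1$ (Proposition~\ref{prop:onto}).
Indeed, a harmonic form orthogonal to all of them has vanishing moments, so its
Cauchy transform decays rapidly and exhibits it as a coexact form.
\item
The projection is injective on the fibre of $G_0$ at $z=1$
(Lemma~\ref{lem:injective}). By comparing dimensions, it is an isomorphism over
the whole disc.
\end{enumerate}

No $L^2$ cohomology sheaf has to be computed. The monodromy weight filtration
and the limit mixed Hodge structure do not appear, since norms are needed only
up to a factor $|t-c|^{\pm\epsilon}$ at a point $c\in P$. Twistor $\cD$-modules
occur in the hypothesis of the theorem, and we use only their definition. We
obtain the Main Theorem of \cite{Sab08} as stated there, its corollary for
variations of Hodge structure (Corollary~\ref{cor:vhs}), and the tame variation
given by rescaling (Corollary~\ref{cor:dilatation}).

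\subsubsection*{Earlier work}
The twisted harmonic bundle, the factor $e^{z\bar t}$ and the use of harmonic
forms come from \cite{Sab04,Sab09}. Such forms also define the Nahm transform
studied by S.~Szab\'o \cite{Sza07}. That the Laplacian does not depend on $z$
is an observation of C.~Simpson \cite{Sim92}. The exponential weights of
\S\ref{subsec:weights} follow S.~Agmon \cite{Agm82}; for harmonic forms of
Landau-Ginzburg models, see \cite{LW19,TY22}. Lemma~\ref{lem:hardy} uses the
weighted inequality of L.~H\"ormander \cite{Hor65}. The Ahlfors bound and
H\"ormander's method are also the tools with which C.~Sabbah and C.~Schnell
\cite{SS22} recover the results of \cite{Sch73}. Our contribution is the direct
comparison of $G_0$ with $\bH$ in \S\ref{sec:proof}. The theorem of
\cite{Sab04,Sab09} and the theory of T.~Mochizuki \cite{Moc11} apply to more
general harmonic bundles, and we do not reprove them.

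\section{The basic correspondence}\label{sec:basic}

\subsection{The Brieskorn lattice and its pairing}
We recall the construction of \cite[\S1]{Sab08}. Sesquilinear forms are
antilinear in the second argument. We integrate with respect to
$\vol=\frac{i}{2\pi}dt\wedge d\bar t$, and we denote by $F_t$ the Fourier
transformation of temperate distributions with kernel
$e^{\overline{t\tau}-t\tau}$.

Let $M$ be a regular holonomic $\Clt$-module with an increasing good filtration
$F_\bullet M$. Let $k$ be a sesquilinear pairing on $M$ with values in
temperate distributions, so that $k(Qm,Q'n)=Q\overline{Q'}k(m,n)$ for
$Q,Q'\in\Clt$. An element $m=\sum z^pm_p$ of the Rees module
$R_FM=\bigoplus z^pF_pM$ has a value $m(z)\in M$ at each $z\in\CC^*$. It also
has a class
\[
[m]=\sum_p\partial_t^{-p}m_p\in G:=M[\partial_t^{-1}].
\]
These classes form the \emph{Brieskorn lattice} $G_0$. With $z$ acting as
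$\partial_t^{-1}$, it is a free $\CC[z]$-module of finite rank, and
$G=G_0[z^{-1}]$. The rule $z^2\partial_z=t$ defines on it a connection without
singularity on $\CC^*$ (cf.\ \cite[Chap.~V]{Sab02}). For this reason the
distributions $F_tk(m,n)$ are smooth on $\tau\neq0$. The pairing on $G_0$ is
\begin{equation}\label{eq:C}
\wC([m],[n])(z)=\bigl(F_tk(m(z),n(-z))\bigr)(1/z),\qquad|z|=1.
\end{equation}
It extends to the bundle $\cH=G_0^{\mathrm{an}}$ on $\CC$ by
$\wC(fs,f's')(z)=f(z)\overline{f'(-z)}\,\wC(s,s')(z)$.

The pairing $\wC$ is constant on horizontal sections. This is what
\emph{integrability} means, and it holds by construction. It implies that the
Gram matrix of $\wC$ in a basis of $G_0$ extends holomorphically to $\CC^*$,
where it is invertible either everywhere or nowhere. The triple
$(\cH,\cH,\wC)$ is a \emph{polarized twistor structure of weight $0$}, with
polarization $(\id,\id)$, if $\cH$ has a global basis whose Gram matrix is the
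identity.

\subsection{Statement}

\begin{maintheorem}[Sabbah]
Let $(M,F_\bullet M,k)$ be as above. Suppose that the analytized Rees module
$\cM$, with the pairing $k(m(z),n(-z))$, is obtained by localizing at infinity
a polarized regular twistor $\cD$-module of weight $0$ on $\PP^1$ with
polarization $(\id,\id)$. Then $(\cH,\cH,\wC)$ is an integrable polarized
twistor structure of weight $0$, with polarization $(\id,\id)$.
\end{maintheorem}

We spell out the hypothesis in \S\ref{subsec:reduction}. By a \emph{polarized
Hodge structure} we mean a filtered vector space $K$ with a Hermitian form $k$
and a $k$-orthogonal decomposition $K=\bigoplus K_p$, such that
$F_pK=\bigoplus_{q\leq p}K_q$ and $(-1)^pk$ is positive definite on $K_p$.

\begin{example}\label{ex:point}
Let $(K,F_\bullet K,k_c)$ be a polarized Hodge structure and let $c\in\CC$. Set
$M=\CC[\partial_t]\otimes K$ with $(t-c)K=0$, set
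$F_pM=\sum_j\partial_t^jF_{p-j}K$, and let $k=k_c\delta_c$ on $K$. Then
$G_0=R_FK$ and $\wC(m,n)=e^{\bar cz-c/z}k_c(m(z),n(-z))$. If
$(\varepsilon_{p,i})_i$ is an orthonormal basis of $(K_p,(-1)^pk_c)$, the
sections $e^{-\bar cz}z^p\varepsilon_{p,i}$ form an orthonormal basis of $\cH$.
\end{example}

\section{Variations of polarized complex Hodge structure and their extensions}

\subsection{Variations on $U$}
From now on $P$ is nonempty. A variation of polarized complex Hodge structure
of weight $0$ on $U$ is a holomorphic flat bundle $V$, with subbundles $F_pV$
satisfying $\partial_tF_pV\subset F_{p+1}V$ and with a flat Hermitian form $k$,
such that each fibre is a polarized Hodge structure. The $C^\infty$ bundle
underlying $V$ splits as $H=\bigoplus H_p$, and it carries the metric
$h=\bigoplus(-1)^pk_{|H_p}$. The flat connection can be written
\[
(\nabla'+\theta)\,dt+(\nabla''+\theta^*)\,d\bar t.
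\]
Here $\nabla'dt+\nabla''d\bar t$ is a metric connection preserving each $H_p$,
the endomorphism $\theta$ sends $H_p$ to $H_{p+1}$, and $\theta^*$ is its
$h$-adjoint. Flatness amounts to
\begin{equation}\label{eq:flat}
[\nabla'',\theta]=[\nabla',\theta^*]=0,\qquad
[\nabla',\nabla'']+[\theta,\theta^*]=0.
\end{equation}
We will use one classical consequence of the Ahlfors-Schwarz lemma (cf.\
\cite[Cor.~3.17]{Sch73}, \cite[\S2]{Sim90}, \cite{SS22}).

\begin{basicestimate}
In a local coordinate $x$ centred at a point of $P\cup\{\infty\}$, the
coefficient of $dx$ in $\theta\,dt$ has norm $O\bigl(1/(|x|\,|\log|x||)\bigr)$.
In particular $|\theta|\to0$ when $t\to\infty$.
\end{basicestimate}

If $s\neq0$ is a multivalued flat section, then
$\partial_t|s|^2=-2h(\theta s,s)$, and hence
$|d\log|s||\leq C|dx|/(|x|\,|\log|x||)$. Integrating along small circles, we
see that the eigenvalues of the local monodromies have modulus one. Integrating
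along rays, we see that $|s|$ is bounded on sectors by a power of $|\log|x||$.
The same holds for the dual flat bundle. Consider a Deligne frame
$\varepsilon_j=x^{\beta_j}x^{\mathrm N}s_j$ as in \cite{Del70}, with $s_j$ flat
and $\mathrm N$ nilpotent. Its exponents $\beta_j$ are thus real, and the frame
and its $h$-dual satisfy
\begin{equation}\label{eq:deligne}
|\varepsilon_j|=O(|x|^{\beta_j-\epsilon}),\qquad
|\varepsilon_j^\vee|=O(|x|^{-\beta_j-\epsilon})\qquad\text{for all }\epsilon>0.
\end{equation}

\subsection{Minimal extensions}
We give $V$ its algebraic structure with regular singularities. Let $E$ be the
free $\CC[t]$-module of algebraic sections which, at each point of $P$, lie in
the Deligne lattice with exponents in $(-1,0]$. We say that $(M,F_\bullet M,k)$
is a \emph{minimal extension} of the variation if
\begin{itemize}
\item
$M=\CC[\partial_t]\cdot E$, inside the module of algebraic sections of $V$;
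\item
the $F_pV$ are induced by direct summands $F_pE$ of $E$, and
$F_pM=\sum_{j\geq0}\partial_t^jF_{p-j}E$;
\item
the pairing $k$ on $M$ restricts on $U$ to the polarization.
\end{itemize}
In this case $m\mapsto[m]$ maps $R_FE$ onto $G_0$. We call a $\CC[t]$-basis
$(e_i)$ of $E$ \emph{adapted} if there are integers $p_i$ such that each $F_pE$
is spanned by the $e_i$ with $p_i\leq p$. Such bases exist. We denote by
$(e_i^\vee)$ the $h$-dual frame.

\begin{lemma}\label{lem:frames}
Let $(e_i)$ be an adapted basis.
\begin{enumerate}
\item
The norms $|e_i|$ and $|e_i^\vee|$ have polynomial growth at infinity. For each
$m\in M$ there is $N\geq0$ such that $|\partial_t^jm|=O(|t|^{N-j})$ for all
$j\geq0$.
\item
Let $c\in P$. After a constant change of adapted basis, there are
$\beta_i\in(-1,0]$ such that $|e_i|=O(|t-c|^{\beta_i-\epsilon})$ and
$|e_i^\vee|=O(|t-c|^{-\beta_i-\epsilon})$ for all $\epsilon>0$.
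\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from \eqref{eq:deligne} at infinity, since
$t^j\partial_t^j$ preserves Deligne lattices. For the second, set $x=t-c$ and
take a Deligne frame of $E$ at $c$. The fibre $E/xE$ is filtered by $F$ and by
the exponents, so it has a basis adapted to both filtrations. A constant change
of basis arranges that the $e_i$ induce such a basis. After renumbering,
$e_i=\sum_jT_{ij}\varepsilon_j$ with $T$ holomorphic and invertible, and the
$(i,j)$ entries of $T$ and of $T^{-1}$ vanish at $x=0$ whenever
$\beta_j<\beta_i$. Since $|\beta_i-\beta_j|<1$, the bounds \eqref{eq:deligne}
pass to $e_i$ and $e_i^\vee$.
\end{proof}

In particular, sections of $E$ are in $L^q$ near $P$, for some $q>2$.

\begin{lemma}\label{lem:L1}
For $m,n\in E$, the distribution $k(m,n)$ is a locally integrable function.
Moreover, any sesquilinear pairing between $M$ and a module supported at a
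point is zero.
\end{lemma}

\begin{proof}
We work near a point $c$, which we take to be $0$. Fix $n\in E$, and let
$\kappa(m)$ be the difference between $k(m,n)$ and the integrable function that
it induces on $U$. The map $\kappa$ is $\cO$-linear on the analytic stalk $E_0$
of $E$, and its values are supported at $0$. It commutes with $t\partial_t$,
because $t\partial_t$ applied to a cut-off function $\chi(t/r)$ remains bounded
when $r\to0$. As $E_0$ is finitely generated, $\kappa$ factors through some
$E_0/t^NE_0$. The eigenvalues of $t\partial_t$ on this space are $>-1$. On
distributions supported at $0$ they are $\leq-1$. Hence $\kappa=0$. For the
second assertion, apply the same argument to the pairing itself, and use that
$E$ generates $M$.
\end{proof}

\subsection{Reduction to minimal extensions}\label{subsec:reduction}
Let $(M,F_\bullet M,k)$ satisfy the hypothesis of the Main Theorem. From the
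definition \cite[Def.~4.1.2 and 4.2.1]{Sab05} we keep only the following. The
pairing is Hermitian. The module $\cM$ is strictly specializable and strictly
S-decomposable at each point. Its punctual components, and its fibres at
general points, are polarized twistor structures of weight $0$.

For a Rees module, these conditions take the familiar form of \cite{Sai88}.
Indeed, the graded pieces of the $V$-filtration of $\cM$ at a point $c$ have no
$z$-torsion. This filtration is therefore induced by that of $\cM[z^{-1}]$,
which is the pull-back of the Kashiwara-Malgrange filtration $V^\bullet M$. So
it consists of the Rees modules of the $V^\beta M$ with their induced
filtrations, and the conditions on it can be read degree by degree in $z$.
Next, if the Rees module of a filtered vector space $K$ is a polarized twistor
structure of weight $0$, then $K$ is a polarized Hodge structure. To see this,
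note that the span of an orthonormal basis is canonical, so it is stable under
rotations of $z$ and has the form $\bigoplus z^pK_p$. Thus, for a suitable
finite set $P$, the hypothesis gives:
\begin{enumerate}
\item[(a)]
$(M,F)=(M',F)\oplus\bigoplus_{c\in P}(M_c,F)$, where $M'$ has no submodule or
quotient with punctual support, and each $(M_c,F,k)$ is as in
Example~\ref{ex:point};
\item[(b)]
on $U$, the triple $(M',F,k)$ is a variation of polarized complex Hodge
structure of weight $0$;
\item[(c)]
at each $c\in P$, the map $t-c:F_pV^\beta M'\to F_pV^{\beta+1}M'$ is bijective
for $\beta>-1$, and the map
$\partial_t:F_p\gr_V^\beta M'\to F_{p+1}\gr_V^{\beta-1}M'$ is onto for
$\beta\leq0$.
\end{enumerate}

The lattice $E$ is equal to $V^{>-1}M'$ at each point of $P$. Set
$F_pE=E\cap F_pM'$. The first part of (c) shows that $E/F_pE$ has no torsion,
and the second part shows that $F_pM'=\sum_j\partial_t^jF_{p-j}E$. So
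$(M',F,k)$ is a minimal extension. By Lemma~\ref{lem:L1}, and because the $M_c$
have disjoint supports, the decomposition (a) is $k$-orthogonal. The summands
$M_c$ are settled by Example~\ref{ex:point}. \emph{It remains to treat a
minimal extension $(M,F_\bullet M,k)$}, and we fix one from now on.

\section{Harmonic forms}

\subsection{The twisted operators}
A \emph{form} is a pair $\omega=(u,v)$ of sections of $H$ on $U$, to be thought
of as $u\,dt+v\,d\bar t$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$
for the $L^2$ product and norm given by $h$ and $\vol$. Adjoints are formal, so
that $\nabla'^*=-\nabla''$, and differential equations are understood on $U$.

Set $A=\theta-1$, which is invertible since $\theta$ is nilpotent, and set
\[
ag=(Ag,\nabla''g),\qquad bg=(\nabla'g,A^*g).
\]
Then $a^*\omega=A^*u-\nabla'v$ and $b^*\omega=Av-\nabla''u$, and
\eqref{eq:flat} becomes
\begin{equation}\label{eq:ab}
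a^*a=b^*b,\qquad a^*b=b^*a=0.
\end{equation}
A form is \emph{harmonic} if $a^*\omega=b^*\omega=0$. It is then smooth, by
ellipticity. For $z\in\CC$, the operators $X_z=A+z\nabla'$ and
$Y_z=\nabla''+zA^*$ commute, and we set
\[
d_z=a+zb=(X_z,Y_z),\qquad d_z^\perp=b-\bar za=(-Y_z^*,X_z^*).
\]
A form is \emph{$z$-closed} if $Y_zu=X_zv$, that is, if
$b^*\omega=za^*\omega$. The forms $d_zg$ are $z$-closed. We have the Leibniz
rules
\begin{equation}\label{eq:leibniz}
\partial_{\bar t}h(f,g)=h(Y_zf,g)-h(f,Y_z^*g),\qquad
z\partial_th(f,g)=h(X_zf,g)-h(f,X_z^*g).
\end{equation}
Finally, $d_z=z\,d_{-z}^\perp$ if $|z|=1$. Hence
\begin{equation}\label{eq:antipode}
\text{if $|z|=1$, every $(-z)$-closed form is killed by $d_z^*$.}
\end{equation}

\subsection{Hodge decomposition with weights}\label{subsec:weights}
Fix $R$ such that $P\subset\{|t|<R\}$ and $|\theta|\leq1/8$ for $|t|\geq R$. A
\emph{weight} is a real function $\psi$ on $\CC$ which is smooth away from $0$
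and has Lipschitz constant at most $3/2$. We set $L^2_\psi=e^{-\psi}L^2$, and
we let $S_\psi$ be the completion of $C_c^\infty(U,H)$ for the norm
$\|e^\psi ag\|$. As $A$ is invertible, $S_\psi$ is a space of locally $L^2$
sections on $U$. On $|t|\geq R$ we have $|g|\leq\frac87|Ag|$, so its elements
are in $L^2_\psi$ there. The spaces $L^2_\psi$ and $S_\psi$ are smallest for
the weight $\psi_+=\frac32|t|$, and largest for $-\psi_+$.

These spaces do not change if a bounded function is added to $\psi$. Replace
$\psi$ with $\sigma\circ\psi$, where $\sigma$ is smooth, $0\leq\sigma'\leq1$,
$\sigma$ vanishes on a large interval, and $\sigma(x)-x$ is bounded. We may
then assume that $\psi$ is smooth and vanishes for $|t|\leq R$. Since
$|\partial_t\psi|\leq3/4$, we get
\begin{equation}\label{eq:agmon}
\|(\partial_t\psi)f\|\leq\tfrac67\|af\|\qquad\text{for }f\in C_c^\infty(U,H).
\end{equation}
Let $T=\lambda a+\nu b$ with $|\lambda|^2+|\nu|^2=1$, and let $f=e^\psi g$. We
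have $\|Tf\|=\|af\|$ by \eqref{eq:ab}, and
$\|Tf-e^\psi Tg\|=\|(\partial_t\psi)f\|$. Therefore $\|e^\psi Tg\|$ lies
between $\frac17\|af\|$ and $\frac{13}7\|af\|$, and all these norms define
$S_\psi$. This has two consequences, for any nonzero combination $T$ of $a$ and
$b$.
\begin{enumerate}
\item[(W1)]
If $g\in S_\psi$, $\omega\in L^2_{-\psi}$ and $T^*\omega=0$, then
$\langle Tg,\omega\rangle=0$.
\item[(W2)]
Let $\rho$ be the distance to $P$. If $g$ is smooth on $U$, and if $Tg$ and
$g/\rho$ are in $L^2_\psi$, then $g\in S_\psi$.
\end{enumerate}
The first holds by density. For the second, choose $\chi_j\in C_c^\infty(U)$
with $0\leq\chi_j\leq1$ and $|d\chi_j|\leq C/\rho$, equal to $1$ on any given
compact set when $j$ is large. Then $T(\chi_jg)\to Tg$ in $L^2_\psi$.

Let $\bH$ be the Hilbert space of harmonic forms in $L^2$. We do not know yet
that it has finite dimension.

\begin{proposition}\label{prop:hodge}
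Let $\psi$ be a weight.
\begin{enumerate}
\item
A harmonic form in $L^2_\psi$ belongs to $L^2_{\psi_+}$.
\item
A $z$-closed form $\omega\in L^2_\psi$ can be written
$\omega=\pi(\omega)+d_zg$, with $\pi(\omega)\in\bH$ and $g\in S_\psi$. The form
$\pi(\omega)$ is characterized by
$\langle\pi(\omega),\alpha\rangle=\langle\omega,\alpha\rangle$ for all
$\alpha\in\bH$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:agmon},
\[
\reel\langle a(e^{-\psi}f),a(e^\psi f)\rangle
=\|af\|^2-\|(\partial_t\psi)f\|^2\geq\tfrac{13}{49}\|af\|^2.
\]
By the Lax-Milgram lemma, $\langle ag,ag'\rangle$ is a perfect pairing between
$S_\psi$ and $S_{-\psi}$. So, for $\omega\in L^2_\psi$, each of the equations
$a^*ag=a^*\omega$ and $a^*ag=b^*\omega$ has a unique solution in $S_\psi$.

(1) Let $\alpha=(u,v)\in L^2_\psi$ be harmonic. Let $\chi$ be smooth, equal to
$0$ for $|t|\leq R$ and to $1$ near infinity, and set $g=\chi(A^*)^{-1}v$.
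Since $\nabla'$ commutes with $A^*$ and $\nabla'v=A^*u$, the form
$\omega=bg-\alpha$ vanishes near infinity. Thus $\omega\in L^2_{\psi_+}$, and
$g\in S_\psi$ by (W2). Moreover $a^*ag=b^*bg=b^*\omega$. This equation has a
solution in $S_{\psi_+}\subset S_\psi$, which is equal to $g$ by uniqueness.
Hence $\alpha=bg-\omega\in L^2_{\psi_+}$.

(2) Solve $a^*ag=a^*\omega$ in $S_\psi$. By \eqref{eq:ab}, the form
$\omega-d_zg$ is killed by $a^*$. Being $z$-closed, it is killed by $b^*$ too,
so it belongs to $\bH$ by (1). The characterization follows from (1) and (W1).
\end{proof}

\subsection{A Hardy inequality}
At the points of $P$ we will need a version of (W2) which tolerates the loss of
a factor $\rho^\epsilon$.

\begin{lemma}\label{lem:hardy}
Let $g$ be a smooth section on $U$, supported in a small disc centred at
$c\in P$. If $d_z^\perp g\in L^2$, and if $|t-c|^{\epsilon-1}g\in L^2$ for all
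$\epsilon>0$, then $g\in S_0$.
\end{lemma}

\begin{proof}
We may assume that $c=0$ and that the disc is contained in $|t|\leq1$. For a
real smooth function $\varphi$ on $U$, set $X=X_z+z\partial_t\varphi$ and
$Y=Y_z+\partial_{\bar t}\varphi$. Then
$e^\varphi d_z^\perp e^{-\varphi}=(-Y^*,X^*)$. By \eqref{eq:ab} we have
$[X_z,X_z^*]+[Y_z,Y_z^*]=0$, and hence
$[X,X^*]+[Y,Y^*]=2(1+|z|^2)\partial_t\partial_{\bar t}\varphi$. It follows that
\[
\int(\partial_t\partial_{\bar t}\varphi)\,e^{2\varphi}|f|^2\,\vol
\leq\|e^\varphi d_z^\perp f\|^2\qquad\text{for }f\in C_c^\infty(U,H),
\]
as soon as $\partial_t\partial_{\bar t}\varphi\geq0$. Take
$\varphi=\epsilon\log|t|+|t|^{2\epsilon}$. Then
$\partial_t\partial_{\bar t}\varphi=\epsilon^2|t|^{2\epsilon-2}$, and
$|t|^\epsilon\leq e^\varphi\leq3|t|^\epsilon$ on the disc. Apply the inequality
to $f=\chi_jg$. The term containing $d\chi_j$ tends to $0$, because
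$|t|^{\epsilon-1}g\in L^2$. In the limit,
\[
\epsilon\,\bigl\||t|^{2\epsilon-1}g\bigr\|\leq3\|d_z^\perp g\|.
\]
Thus $\|d_z^\perp(|t|^{2\epsilon}g)\|$ is bounded when $\epsilon\to0$. By (W2),
the sections $|t|^{2\epsilon}g$ form a bounded family in the Hilbert space
$S_0$. They converge to $g$ locally uniformly on $U$, so $g\in S_0$ by weak
compactness.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The harmonic projection of the Rees module}
Let $\sfp$ be the endomorphism of $H$ which acts as $p$ on $H_p$. For $z\neq0$
and a section $s$ of $H$, set $\Phi_zs=e^{z\bar t}z^{-\sfp}s$. Since $\theta$
raises $p$ by one and $\theta^*$ lowers it by one,
\begin{equation}\label{eq:Phi}
Y_z\Phi_z=\Phi_z(\nabla''+\theta^*),\qquad
X_z\Phi_z=\Phi_z\bigl(z(\nabla'+\theta)-1\bigr).
\end{equation}
Recall that $\nabla''+\theta^*$ kills the holomorphic sections of $V$, and that
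$\nabla'+\theta$ acts on them as $\partial_t$. For $|z|=1$, the map
$z^{-\sfp}$ is unitary and
\begin{equation}\label{eq:hk}
h(\Phi_zs,\Phi_{-z}s')=e^{z\bar t-t/z}\,k(s,s').
\end{equation}

For $m\in R_FM$, set $f_m(z)=\Phi_z(m(z))$. This is $e^{z\bar t}$ times a
polynomial in $z$, because $F_pV\subset\bigoplus_{q\leq p}H_q$. So $f_m(z)$ is
defined for all $z\in\CC$, and
\begin{equation}\label{eq:fm}
Y_zf_m(z)=0,\qquad X_zf_m(z)=f_{(z\partial_t-1)m}(z).
\end{equation}
Let now $m\in R_FE$. The form $\omega_m(z)=(f_m(z),0)$ is $z$-closed. By
Lemma~\ref{lem:frames}, it is a holomorphic function of $z$ with values in
$L^2_{-\psi_+}$ on the disc $|z|<3/2$. We set
\[
\Pi_m(z)=\pi(\omega_m(z))\in\bH,\qquad|z|<3/2.
\]
This is $\CC[z]$-linear in $m$. For each $\alpha\in\bH$, the function
$\langle\Pi_m(z),\alpha\rangle=\langle\omega_m(z),\alpha\rangle$ is
holomorphic.

For $N\geq0$ we set $\ell_N=(N+2)\log(2N+4+|t|)$. If $|z|=1$, the functions
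$\pm\reel(z\bar t)\pm\ell_N$ are weights.

\subsection{Identification of the pairings}

\begin{proposition}\label{prop:isometry}
For $m,n\in R_FE$ and $|z|=1$, we have
$\wC([m],[n])(z)=\langle\Pi_m(z),\Pi_n(-z)\rangle$.
\end{proposition}

\begin{proof}
Fix $z$, and set $s=m(z)$ and $s'=n(-z)$. Choose $N$ as in
Lemma~\ref{lem:frames}(1) for both sections, and set $J=2N+4$. Let $\chi$ be
smooth, equal to $0$ near $P$ and to $1$ near infinity. Set
\[
s_1=\sum_{j<J}(z\partial_t)^js,\qquad
\omega=\omega_m(z)+d_z\Phi_z(\chi s_1).
\]
The form $\omega$ is $z$-closed. We have $\pi(\omega)=\Pi_m(z)$ by (W1), since
$\Phi_z(\chi s_1)\in S_{-\psi_+}$ by (W2). Near infinity,
$\omega=(\Phi_z((z\partial_t)^Js),0)$. Hence, for the weight
$\psi=-\reel(z\bar t)+\ell_N$, we have $\omega\in L^2_\psi$ and
$\omega_n(-z)\in L^2_{-\psi}$. Write $\omega=\Pi_m(z)+d_zg$ with $g\in S_\psi$.
By \eqref{eq:antipode} and (W1),
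\[
\langle\omega,\omega_n(-z)\rangle=\langle\Pi_m(z),\omega_n(-z)\rangle
=\langle\Pi_m(z),\Pi_n(-z)\rangle.
\]

On the other hand, \eqref{eq:Phi} and \eqref{eq:hk} show that
$\langle\omega,\omega_n(-z)\rangle$ is the value at $\tau=1/z$ of the Fourier
transform of the integrable function
\[
k(s,s')+(z\partial_t-1)\bigl(\chi\,k(s_1,s')\bigr).
\]
By Lemma~\ref{lem:L1}, the first term is the distribution that occurs in
\eqref{eq:C}. The Fourier transform of the second term is
$(z\tau-1)F_t(\chi k(s_1,s'))$. Now $F_t(\chi k(s_1,s'))$ is smooth on
$\tau\neq0$, as it differs from $F_tk(s_1,s')$ by the transform of a compactly
supported distribution. So the second term contributes $0$ at $\tau=1/z$.
\end{proof}

\subsection{Surjectivity}

\begin{proposition}\label{prop:onto}
Let $|z|\leq1$. If $\alpha\in\bH$ is orthogonal to $\Pi_m(z)$ for all
$m\in R_FE$, then $\alpha=0$.
\end{proposition}

\begin{proof}
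Write $\alpha=(u,v)$, and let $(e_i)$ be an adapted basis of $E$. Set
\[
f_i=f_{z^{p_i}e_i}(z)=e^{z\bar t}z^{p_i-\sfp}e_i,\qquad
f_i^\vee=e^{-\bar zt}\,\bar z^{\,\sfp-p_i}e_i^\vee.
\]
The section $e_i$ lies in $\bigoplus_{q\leq p_i}H_q$. The section $e_i^\vee$ is
$h$-orthogonal to $F_{p_i-1}V$, so it lies in $\bigoplus_{q\geq p_i}H_q$. Thus
only nonnegative powers of $z$ and $\bar z$ occur. It follows that $(f_i)$ and
$(f_i^\vee)$ are dual frames, even if $z=0$, and that
\begin{equation}\label{eq:fi}
|f_i|\leq e^{|t|}|e_i|,\qquad|f_i^\vee|\leq e^{|t|}|e_i^\vee|.
\end{equation}

\smallskip\noindent\emph{Step 1: the Cauchy transform.}
Set $u_i=h(f_i,u)$. Recall that $\alpha\in L^2_{\psi_+}$. By \eqref{eq:fi} and
Lemma~\ref{lem:frames}, there is $q>1$ such that $t^ju_i\in L^1\cap L^q(\CC)$
for all $j\geq0$. The assumption, applied to $m=t^jz^{p_i}e_i$, says that
$\int t^ju_i\,\vol=0$ for all $j\geq0$. Let $\gamma_i=(1/t)*u_i$, which is
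smooth on $U$ and satisfies $\partial_{\bar t}\gamma_i=u_i$. As
$(t^j-t'^j)/(t-t')$ is a polynomial in $t'$, the vanishing of the moments gives
\begin{equation}\label{eq:moments}
t^j\gamma_i=(1/t)*(t^ju_i)\in L^2(\CC)+L^\infty(\CC)\qquad\text{for all }j\geq0.
\end{equation}
We have used Young's inequality, and the fact that $1/t\in L^r+L^\infty$ for
$1\leq r<2$. Set $g=\sum_i\overline{\gamma_i}f_i^\vee$, so that
$h(f_i,g)=\gamma_i$. By \eqref{eq:leibniz} and \eqref{eq:fm}, we have
$-Y_z^*g=u$.

\smallskip\noindent\emph{Step 2: $\alpha=d_z^\perp g$.}
Set $w=v-X_z^*g$. Then $Y_z^*w=Y_z^*v+X_z^*u=d_z^*\alpha=0$, so the functions
$h(f_i,w)$ are holomorphic on $U$. By \eqref{eq:fm}, we have
$X_zf_i=\sum_lc_{il}f_l$, where the $c_{il}$ are rational functions of $t$. So
\eqref{eq:leibniz} gives
\[
h(f_i,w)=h(f_i,v)-\sum_lc_{il}\gamma_l+z\partial_t\gamma_i.
\]
The left-hand side at a point $t$ is equal to its average against a fixed
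smooth radial bump function centred at $t$. In the last term, move $\partial_t$
onto the bump function. By \eqref{eq:moments} and the exponential decay of $v$,
we find that $h(f_i,w)=O(|t|^{-j})$ at infinity for all $j$. A holomorphic
function on $U$ with this property is zero. Hence $w=0$.

\smallskip\noindent\emph{Step 3: growth at a point of $P$.}
Take this point to be $0$. A constant change of adapted basis changes the frame
$(f_i)$ by a constant matrix, so it does not affect $g$. We may therefore use
the bounds of Lemma~\ref{lem:frames}(2). Near $0$, H\"older's inequality shows
that $u_i\in L^q$ whenever $(1-\beta_i)/2<1/q\leq1$. Young's inequality then
shows that $\gamma_i\in L^r$ whenever $-\beta_i/2<1/r\leq1$. For small
$\epsilon>0$, we also have
\[
|t|^{\epsilon-1}|f_i^\vee|=O(|t|^{-1-\beta_i+\epsilon/2})\in L^{r'},\qquad
1/r'=(1+\beta_i)/2-\epsilon/8.
\]
Taking $1/r=-\beta_i/2+\epsilon/8$, we conclude that $|t|^{\epsilon-1}g$ is in
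$L^2$ near $0$.

\smallskip\noindent\emph{Step 4: integration by parts.}
Use a partition of unity to write $g=g_\infty+\sum_{c\in P}g_c$, where $g_c$ is
supported near $c$ and $g_\infty$ vanishes near $P$. By Steps 2 and 3 and
Lemma~\ref{lem:hardy}, each $g_c$ belongs to $S_0$. By Step 2, \eqref{eq:fi},
\eqref{eq:moments} and (W2), the section $g_\infty$ belongs to $S_{-\psi_+}$.
Now (W1) gives $\|\alpha\|^2=\langle d_z^\perp g,\alpha\rangle=0$.
\end{proof}

\subsection{End of the proof}

\begin{lemma}\label{lem:injective}
If $m\in R_FE$ and $\Pi_m(1)=0$, then $[m]\in(z-1)G_0$.
\end{lemma}

\begin{proof}
Take $\psi=-\reel t-\ell_N$ with $N$ large. By Proposition~\ref{prop:hodge},
$\omega_m(1)=d_1g$ with $g\in S_\psi$. By \eqref{eq:Phi}, $s=e^{-\bar t}g$ is a
holomorphic section of $V$ on $U$, and $(\partial_t-1)s=m(1)$. Near infinity,
$e^{-\ell_N}s$ is in $L^2$, so the coordinates $h(s,e_i^\vee)$ of $s$ are
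meromorphic there. They are also meromorphic at the points of $P$, because
$\partial_t(e^{-t}s)=e^{-t}m(1)$ and the singularities of $V$ are regular.
Hence $s$ belongs to the localization $M(*P)$. The quotient $M(*P)/M$ is
supported on $P$, so it is a free $\CC[\partial_t]$-module, and $\partial_t-1$
is injective on it. Therefore $s\in M$, and $m(1)\in(\partial_t-1)M$. This
means that $[m]$ vanishes in $G/(z-1)G=G_0/(z-1)G_0$.
\end{proof}

Suppose that $m\in R_FE$ and $[m]=0$. By Propositions~\ref{prop:isometry}
and~\ref{prop:onto}, $\Pi_m$ vanishes on the unit circle, and hence everywhere.
So $\Pi$ is defined on $G_0$. For $|z_o|\leq1$, it induces a linear map
\[
G_0/(z-z_o)G_0\longrightarrow\bH.
\]
The image of this map has finite dimension, and it is dense by
Proposition~\ref{prop:onto}, so the map is onto. For $z_o=1$ it is injective,
by Lemma~\ref{lem:injective}. Thus $\dim\bH$ is the rank of $G_0$, and the map
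is bijective for all $|z_o|\leq1$.

Choose a basis $(s_i)$ of $G_0$ and an orthonormal basis of $\bH$. Let $B(z)$
be the matrix whose $i$th row consists of the coordinates of $\Pi_{s_i}(z)$. It
is holomorphic and invertible near the closed unit disc. By
Proposition~\ref{prop:isometry}, the Gram matrix of $\wC$ is
\[
\Gamma(z)=B(z)\,B(-1/\bar z)^*,\qquad|z|=1.
\]
Recall from \S\ref{sec:basic} that $\Gamma$ then extends to a holomorphic
invertible matrix on $\CC^*$. The same formula therefore extends $B$ to a
holomorphic invertible matrix on $\CC$. The sections $\sum_j(B^{-1})_{ij}s_j$
form a global basis of $\cH$ which is orthonormal for $\wC$. This proves the
assertion for minimal extensions and, by \S\ref{subsec:reduction}, the Main
Theorem.\qed

\section{Application to variations of Hodge structure and to dilatation}

Every variation of polarized complex Hodge structure of weight $0$ on $U$ has a
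minimal extension. Indeed, the Hodge bundles extend to subbundles of the
Deligne lattices by the nilpotent orbit theorem \cite{Sch73,SS22}, and the
polarization extends to $M$ by M.~Kashiwara's theorem on distribution solutions
of regular holonomic modules \cite{Kas86}. These two facts serve only to define
$(G_0,\wC)$. As \S\ref{sec:proof} applies to any minimal extension, we obtain
the following without constructing a twistor $\cD$-module.

\begin{corollary}\label{cor:vhs}
The triple $(\cH,\cH,\wC)$ attached to a variation of polarized complex Hodge
structure of weight $0$ on $U$ is an integrable polarized twistor structure of
weight $0$.\qed
\end{corollary}

Let $(M,F_\bullet M,k)$ be a minimal extension, or let it satisfy the
hypothesis of the Main Theorem. Pull back $G_0$ and its connection to
$\CC^*\times\CC$ by the map $(\tau,z)\mapsto z/\tau$. On $|z|=1$, equip this
bundle with the flat pairing obtained by evaluating $F_tk$ at $\tau/z$.

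\begin{corollary}\label{cor:dilatation}
These data form an integrable variation of polarized twistor structure of
weight $0$ on $\CC^*$, which is tame at $\tau=0$.
\end{corollary}

\begin{proof}
The pulled-back connection is flat and has Poincar\'e rank one along $z=0$. Up
to a positive factor in the pairing, the fibre at $\tau_o$ is the triple
attached to $(M,F_\bullet M,k)$ in the coordinate $\tau_ot$. It is therefore a
polarized twistor structure of weight $0$. The operator $z\partial_\tau$ acts
on the sections coming from $G_0$ as $-t$. So the Higgs field is $-t\,d\tau$,
with $t$ acting on the fixed space $G_0/zG_0$. Its eigenvalues have no pole at
$\tau=0$, which gives tameness in the sense of \cite{Sim90}.
\end{proof}

\begin{thebibliography}{Moc11}

\bibitem[Agm82]{Agm82}
S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order
elliptic equations}, Math. Notes, vol.~29, Princeton University Press, 1982.

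\bibitem[Del70]{Del70}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math., vol.~163, Springer, 1970.

\bibitem[Her03]{Her03}
C.~Hertling, \emph{$tt^*$ geometry, Frobenius manifolds, their connections, and
the construction for singularities}, J. reine angew. Math. \textbf{555} (2003),
77--161.

\bibitem[H\"or65]{Hor65}
L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Kas86]{Kas86}
M.~Kashiwara, \emph{Regular holonomic $\cD$-modules and distributions on
complex manifolds}, in Complex analytic singularities, Adv. Stud. Pure Math.,
vol.~8, 1986, 199--206.

\bibitem[LW19]{LW19}
S.~Li and H.~Wen, \emph{On the $L^2$-Hodge theory of Landau-Ginzburg models},
arXiv:1903.02713.

\bibitem[Moc11]{Moc11}
T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules},
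Ast\'erisque \textbf{340} (2011).

\bibitem[Sab02]{Sab02}
C.~Sabbah, \emph{D\'eformations isomonodromiques et vari\'et\'es de Frobenius},
CNRS \'Editions and EDP Sciences, 2002.

\bibitem[Sab04]{Sab04}
C.~Sabbah, \emph{Fourier-Laplace transform of irreducible regular differential
systems on the Riemann sphere}, Russian Math. Surveys \textbf{59} (2004),
1165--1180.

\bibitem[Sab05]{Sab05}
C.~Sabbah, \emph{Polarizable twistor $\cD$-modules}, Ast\'erisque \textbf{300}
(2005).

\bibitem[Sab08]{Sab08}
C.~Sabbah, \emph{Fourier-Laplace transform of a variation of polarized complex
Hodge structure}, J. reine angew. Math. \textbf{621} (2008), 123--158;
arXiv:math/0508551.

\bibitem[Sab09]{Sab09}
C.~Sabbah, \emph{Fourier-Laplace transform of irreducible regular differential
systems on the Riemann sphere, II}, Moscow Math. J. \textbf{9} (2009),
885--898.

\bibitem[SS22]{SS22}
C.~Sabbah and C.~Schnell, \emph{Degenerating complex variations of Hodge
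structure in dimension one}, arXiv:2206.08166.

\bibitem[Sai88]{Sai88}
M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS Kyoto Univ.
\textbf{24} (1988), 849--995.

\bibitem[Sch73]{Sch73}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period
mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sim90]{Sim90}
C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc.
\textbf{3} (1990), 713--770.

\bibitem[Sim92]{Sim92}
C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES
\textbf{75} (1992), 5--95.

\bibitem[Sza07]{Sza07}
S.~Szab\'o, \emph{Nahm transform for integrable connections on the Riemann
sphere}, M\'em. Soc. Math. France \textbf{110} (2007); arXiv:math/0511471.

\bibitem[TY22]{TY22}
X.~Tang and J.~Yan, \emph{Calabi-Yau/Landau-Ginzburg correspondence for
Weil-Peterson metrics and $tt^*$ structures}, arXiv:2205.05791.

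\bibitem[Zuc79]{Zuc79}
S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology
in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
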